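\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{Dead cores in convex domains with a Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a reaction--diffusion equation with strong absorption in a convex domain, under a Robin boundary condition. Friedman and Phillips proved in 1984 that in the plane, and for suitable kinetics, the dead core is convex. We show that this holds in the plane for every monotone kinetics, and that in dimension $N\ge3$ it fails for every monotone kinetics and every value of the Robin parameter. Up to a dilation, the dead core of a smooth strictly convex domain can approximate any compact subset of $\R^{N-2}$. In particular it can have arbitrarily many components already in $\R^3$. Moreover every bounded convex domain is a limit of polytopes whose large dilates all have a nonconvex dead core. The proofs rest on upper and lower solutions.
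\end{abstract}

\noindent{\bf AMS Subject Classification}: 35R35, 35J61, 35B51, 52A20.
\smallskip

\noindent{\bf Key words}: Dead core, strong absorption, Robin condition, convexity of free boundaries, upper and lower solutions.

\section{Introduction}
This paper deals with the zero set of the solution of
\begin{equation}\label{P}
\Delta u=f(u)\ \text{ in }\Omega,\qquad \partial_\nu u=\mu(1-u)\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a convex domain, $\nu$ is the outer normal and $0<\mu<\infty$. We assume that $f\in C([0,1])\cap C^1((0,1])$ is nondecreasing, that $f(0)=0<f(s)$ for $s>0$, and that
\begin{equation}\label{strong}
\int_0^1\frac{ds}{\sqrt{F(s)}}<\infty,\qquad F(s):=\int_0^sf(r)\,dr .
\end{equation}
The model case is $f(u)=\lambda u^p$ with $0<p<1$. Problem \eqref{P} describes the concentration of a reactant in a catalyst pellet, and $\mu$ is the coefficient of mass transfer at the surface \cite{Ar75}. The set
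$$
D(\Omega):=\{x\in\Omega:\ u(x)=0\},
$$
in which no reaction takes place, is the {\sl dead core}. It is nonempty as soon as $\Omega$ contains a large ball, cf. \cite{BSS84}.
\medskip

\noindent Does $D(\Omega)$ inherit the convexity of $\Omega$? Friedman and Phillips \cite{FP84}, who treated both the Dirichlet condition $u=1$ and the Robin condition, gave an affirmative answer for $N=2$ and suitable $f$. For the Dirichlet condition Kawohl \cite{Ka85} reached higher dimensions, under structural assumptions on $f$, and quasilinear equations in the plane were studied in \cite{DM02}. For the Robin condition the case $N\ge3$, which includes the physical one, has to our knowledge remained open, even for $f(u)=\lambda u^p$.

There are related results for problems without a free boundary. The first Robin eigenfunction of a convex domain can have nonconvex level sets if $\mu$ is small \cite{ACH20}. In smooth uniformly convex domains the concavity properties of the Dirichlet eigenfunction and torsion function persist if $\mu$ is large \cite{CF21}, \cite{YZ26}. In the plane, uniqueness of the critical point is proved in \cite{Sa90} and \cite{DG24}.
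\medskip

\noindent We shall see that the answer depends on the dimension alone. For every $f$ and every $\mu$ as above the following holds.
\begin{enumerate}
\item If $N=2$, the dead core of a bounded convex domain is convex (Theorem \ref{th:plane}).
\item If $N\ge3$, the dead core of a smooth strictly convex domain can approximate, up to a dilation, any compact subset of $\R^{N-2}$. Thus there is no bound on the number of its components (Theorem \ref{th:long}, Corollary \ref{cor:top}).
\item If $N\ge3$, the polytopes $P$ for which $D(RP)$ is nonconvex for all large $R$ are dense among the bounded convex domains (Theorem \ref{th:poly}).
\end{enumerate}

The reactant is supplied through the surface and consumed in the volume. A cut of depth $t$ across a corner of a plane domain removes an amount of perimeter of order $t$, but an area of order $t^2$ only. It therefore {\sl enlarges} the dead core. A similar reversal is known for capillary surfaces \cite{FK02}, and a related failure of concavity for the ratio of volume to surface area was found in \cite{FGM03}. Hence a cross section can be made smaller in two ways which act on the dead core in opposite directions: by cutting its corners, or by moving its sides inwards. Since a smooth function on a closed ball is a difference of convex ones, the two operations together can produce any pattern along a long convex body. Slowly varying domains have been used to obtain nonconvex level sets in Dirichlet problems in \cite{Wa14} and \cite{Zh26}, see also \cite{HNS16}.

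We extend $f$ by $0$ for $s<0$ and by $f(1)$ for $s>1$. The following {\sl comparison principle} will be used repeatedly.
\smallskip

{\sl Let $v,w\in C(\overline\omega)$ satisfy $\Delta v\ge f(v)$ and $\Delta w\le f(w)$ in an open set $\omega$. If $v\le w$ on $\partial\omega$ and, for unbounded $\omega$, $\limsup_{|x|\to\infty}(v-w)\le0$, then $v\le w$ in $\omega$.}
\smallskip

\noindent This is clear, because $v-w$ is subharmonic where it is positive.

Section 2 collects some general facts on \eqref{P} in convex domains, bounded or not. Section 3 contains the analysis in the plane, in particular for octagons and wedges. The three theorems are stated and proved in Section 4.

\section{Convex domains, basic properties}
\subsection{Upper and lower solutions}
A {\sl convex domain} is a nonempty open convex set $\Omega\ne\R^N$, and $\delta(x)=\delta_\Omega(x)$ is the distance from $x$ to $\partial\Omega$. A bounded function $w\in H^1_{loc}(\overline\Omega)$ is an {\sl upper solution} of \eqref{P} if
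$$
\int_\Omega\big(\nabla w\cdot\nabla\varphi+f(w)\varphi\big)\,dx+\mu\int_{\partial\Omega}(w-1)\varphi\,dS\ge0
$$
for all nonnegative $\varphi\in H^1(\Omega)$ with bounded support. For a {\sl lower solution} the inequality is reversed. A {\sl solution} has both properties and takes its values in $[0,1]$. Solutions belong to $C^{1,\alpha}_{loc}(\Omega)$, with uniform interior estimates.

Define $\Phi(s)=0$ for $s\le0$ and
$$
\int_0^{\Phi(s)}\frac{dr}{\sqrt{2F(r)}}=s\quad\text{for } s>0 .
$$
Then $\Phi\in C^2(\R)$, $\Phi'=\sqrt{2F(\Phi)}$ and $\Phi''=f(\Phi)$. We denote by $\ell>0$ the unique number with
$$
\Phi'(\ell)+\mu\Phi(\ell)=\mu .
$$

\begin{lemma}\label{le:cube}
Let $u$ be a solution. If $u\le\Phi(r/\sqrt N)$ in a cube $x^0+[-r,r]^N\subset\Omega$, then $u(x^0)=0$. In particular there is $d_0=d_0(f,N)$ such that $u=0$ where $\delta\ge d_0$.
\end{lemma}
{\it Proof.} Put $w_i=\Phi(|x_i-x_i^0|/\sqrt N)$ and $w=\sum w_i$. Then $\Delta w=\frac1N\sum f(w_i)\le f(w)$, and $w\ge\Phi(r/\sqrt N)$ on the boundary of the cube. Thus $u(x^0)\le w(x^0)=0$. The last assertion follows from $u\le1$. \hfill$\square$

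\begin{lemma}\label{le:comp}
Let $v$ be a lower solution and $w\ge0$ an upper solution in a convex domain. Suppose that, for some $d>0$, $v=0$ where $\delta\ge d$. Then $v\le w$.
\end{lemma}
{\it Proof.} We first derive a weak form of the Hardy inequality for the Robin Laplacian, cf. \cite{KL12}. The function $\delta$ extends to a concave function on $\R^N$ with Lipschitz constant $1$. Mollifying it and applying Green's formula we get
$$
\int_\Omega\nabla\delta\cdot\nabla\varphi\,dx+\int_{\partial\Omega}\varphi\,dS\ge0
$$
for all nonnegative $\varphi\in W^{1,1}(\Omega)$ with bounded support. Let $\chi\in H^1(\Omega)$ have bounded support and vanish where $\delta\ge d$. The choice $\varphi=(d-\delta)_+\chi^2$ and Young's inequality give
\begin{equation}\label{hardy}
\int_\Omega\chi^2\,dx\le4d^2\int_\Omega|\nabla\chi|^2\,dx+2d\int_{\partial\Omega}\chi^2\,dS .
\end{equation}
Now let $\psi=(v-w)_+$ and let $\eta$ be Lipschitz continuous with compact support. Testing with $\psi\eta^2$ and using the monotonicity of $f$ we find
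$$
\int_\Omega|\nabla(\psi\eta)|^2\,dx+\mu\int_{\partial\Omega}(\psi\eta)^2\,dS\le\int_\Omega\psi^2|\nabla\eta|^2\,dx .
$$
By \eqref{hardy}, $\int\psi^2\eta^2\le C\int\psi^2|\nabla\eta|^2$ with $C=C(d,\mu)$. Take $\eta=(e^{-\sigma|x|}-\epsilon)_+$ with $C\sigma^2<1$ and let $\epsilon\to0$. Since $\psi$ is bounded, we obtain $\psi=0$. \hfill$\square$

\subsection{Dependence on the domain}
For convex domains we write $\Omega_j\to\Omega$ if each compact subset of $\Omega$ lies in $\Omega_j$ for large $j$, and each compact subset of $\R^N\setminus\overline\Omega$ is disjoint from $\Omega_j$ for large $j$. For bounded $\Omega$ this is convergence in the Hausdorff distance.

\begin{lemma}\label{le:conv}
In every convex domain problem \eqref{P} has exactly one solution $u_\Omega$. It satisfies
\begin{equation}\label{lower}
u_\Omega\ge\Phi(\ell-\delta),
\end{equation}
with equality if $\Omega$ is a half-space. If $\Omega_j\to\Omega$, then

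(i) $u_{\Omega_j}\to u_\Omega$ in $C^1_{loc}(\Omega)$;

(ii) if $x^j\in D(\Omega_j)$ and $x^j\to x$, then $x\in D(\Omega)$;

(iii) each compact subset of $\inte D(\Omega)$ lies in $\inte D(\Omega_j)$ for large $j$.
\end{lemma}
{\it Proof.} Uniqueness follows from Lemmas \ref{le:cube} and \ref{le:comp}. If $\Omega$ is bounded, the solution is the minimizer of
$$
\int_\Omega\Big(\frac12|\nabla u|^2+F(u)\Big)dx+\frac\mu2\int_{\partial\Omega}(u-1)^2\,dS ,
$$
which lies between $0$ and $1$ by truncation.

Let $\Omega_j\to\Omega$ and let $u_j$ be solutions in $\Omega_j$. A subsequence converges in $C^1_{loc}(\Omega)$ to some $u$. We claim that $u$ is a solution in $\Omega$. Testing with $u_j\eta^2$, where $\eta$ is a cutoff function, shows that $\|u_j\|_{H^1(\Omega_j\cap B)}$ is bounded for each ball $B$. Near a point of $\partial\Omega$ and in suitable coordinates, $\Omega_j$ and $\Omega$ are the epigraphs of convex functions $g_j$ and $g$ with $g_j\to g$. By convexity the gradients $\nabla g_j$ are locally uniformly bounded and converge a.e. We flatten $\partial\Omega_j$ by subtracting $g_j$ from the last coordinate. The transformed functions $u_j$ converge weakly in $H^1$, their traces converge in $L^2$, and the coefficients of the transformed weak formulation converge boundedly a.e. We can thus pass to the limit, and the claim follows. It yields (i), and for $\Omega_j=\Omega\cap B_j(0)$ it yields the existence in unbounded domains.

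Let $H\supset\Omega$ be a half-space and $v=\Phi(\ell-\delta_H)$. Then $\Delta v=f(v)$ and $|\nabla v|+\mu v\le\mu$ in $\overline H$. Hence $v$ is a lower solution in $\Omega$, and by the choice of $\ell$ it is the solution in $H$. Since $\delta=\min_H\delta_H$, Lemma \ref{le:comp} gives \eqref{lower}.

If $x^j\in D(\Omega_j)$, then $B_\ell(x^j)\subset\Omega_j$ by \eqref{lower}. Therefore the limit $x$ is in $\Omega$, and (ii) follows from (i). Assertion (iii) follows from (i) and Lemma \ref{le:cube}. \hfill$\square$

\section{Plane domains}
{\sc In this section $N=2$.}

\subsection{Gradient estimates}
We need the following theorem of Sakaguchi \cite[Theorem 2]{Sa90}.
\smallskip

{\sl Let $\Omega\subset\R^2$ be bounded, smooth and convex, let $g\in C^\infty(\R)$ be positive and nondecreasing, and let $\mu>0$. Then the solution of $\Delta w=g(w)$ in $\Omega$, $\partial_\nu w+\mu w=0$ on $\partial\Omega$, has only one critical point.}
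\smallskip

\noindent Part (ii) of the next lemma is an instance of the $P$-function method \cite{Sp81}. For the analogue of (iii) for the torsion function see \cite{LWY25}.

\begin{lemma}\label{le:grad}
Let $\Omega$ be bounded and convex, and $u=u_\Omega$. Then

(i) $D(\Omega)$ is connected;

(ii) $|\nabla u|^2\le2F(u)$;

(iii) if $\Omega$ is symmetric about $\{x_1=0\}$, then $\partial_1u\ge0$ for $x_1>0$.
\end{lemma}
{\it Proof.} We approximate $\Omega$ by smooth domains with positive curvature $\kappa$, symmetric in case (iii). In each of them we approximate $f$ uniformly on $\R$ by smooth, positive, nondecreasing functions $\tilde f$. Testing the difference of the two equations with the difference of the solutions shows that the latter is $O(\|\tilde f-f\|_\infty)$ in $H^1$. By elliptic estimates it tends to zero in $C^1$ up to the boundary. By Lemma \ref{le:conv}, $u$ is therefore a limit in $C^1_{loc}(\Omega)$ of solutions of such smooth problems.

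(i) Otherwise there are disjoint open sets $U_1,U_2\Subset\Omega$, both meeting $D(\Omega)$, with $u>0$ on $\partial U_1\cup\partial U_2$. The approximating solutions then have a local minimum in each $U_i$, contrary to Sakaguchi's theorem.
\smallskip

For the other two assertions we work with a smooth problem, and write again $u$, $f$, $F$, $\Omega$. By Hopf's lemma $u<1$, so that $u_\nu>0$ on $\partial\Omega$. Let $s$ be the arc length and $\tau$ the unit tangent, and let $u_{\tau\tau}$, $u_{\nu\tau}$, $u_{\nu\nu}$ be the entries of the Hessian. On $\partial\Omega$ we have
\begin{equation}\label{bdry}
u_{\tau\tau}=u_{ss}+\kappa u_\nu,\qquad u_{\nu\tau}=-(\mu+\kappa)u_\tau ,
\end{equation}
the second identity being the derivative of the boundary condition.

(ii) It suffices to show that $P=|\nabla u|^2-2F(u)$ attains its maximum at a critical point of $u$. Indeed then $|\nabla u|^2\le2F(u)-2F(\min u)$, and we can pass to the limit first in $f$ and then in $\Omega$. From $D^2u\,\nabla u=\frac12\nabla P+f\nabla u$ we get
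$$
\Delta P=2|D^2u|^2-2f^2\ge2f\,\frac{\nabla u\cdot\nabla P}{|\nabla u|^2}\quad\text{where }\nabla u\ne0 .
$$
If the maximum is not attained at a critical point, it is thus attained at a boundary point with $P_\nu>0$. Along the boundary $P_s=2u_s(u_{ss}-a)$, where $a=\mu^2(1-u)+f(u)>0$. At the maximum either $u_{ss}=a$, or $u_s=0$ and $0\ge P_{ss}=2u_{ss}(u_{ss}-a)$. In both cases $u_{ss}\ge0$. By \eqref{bdry},
$$
\tfrac12P_\nu=-u_\nu u_{\tau\tau}-(\mu+\kappa)u_\tau^2\le0,
$$
a contradiction.

(iii) The function $q=\partial_1u$ satisfies $\Delta q=f'(u)q$ and vanishes for $x_1=0$. If it is negative somewhere in $\{x_1>0\}$, its minimum over this half of $\overline\Omega$ is attained at a point of $\partial\Omega$ with $x_1>0$. There
$$
\nu_1\ge0,\qquad q=\nu_1u_\nu+\tau_1u_\tau<0,\qquad q_\tau=0,\qquad q_\nu\le0 .
$$
Hence $\tau_1u_\tau<0$, and $\tau_1u_{\nu\tau}>0$ by \eqref{bdry}. From $0=\tau_1q_\tau=\nu_1\tau_1u_{\nu\tau}+\tau_1^2u_{\tau\tau}$ we infer $u_{\tau\tau}\le0$, and so $u_{\nu\nu}>0$. But then $q_\nu=\nu_1u_{\nu\nu}+\tau_1u_{\nu\tau}>0$, which is impossible. \hfill$\square$

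\subsection{Corners}
Let $K$ be a square, or a wedge of opening less than $\pi$. By cutting a corner at depth $t$ we mean removing the isosceles triangle of height $t$ which has its apex at the vertex and two sides on $\partial K$.

\begin{lemma}\label{le:corner}
Let $K_t$ be obtained from $K$ by cutting every corner at depth $t$. For all sufficiently small $t>0$ we have $u_{K_t}\le u_K$ in $K_t$, and the inequality is strict in $A:=\{x\in K_t:\ \delta_K(x)<\ell\}$.
\end{lemma}
{\it Proof.} Put $u=u_K$ and consider a vertex, say the origin. Let $\theta$ be the opening and $e$ the outward unit vector along the bisector. The normals of the two sides satisfy $e\cdot\nu^\pm=\sin\frac\theta2$ and $\nu^++\nu^-=2e\sin\frac\theta2$.

We first check that $u$ is $C^1$ up to the vertex. The function $w=(1-u)\exp(\mu\,e\cdot x/\sin\frac\theta2)$ satisfies $\partial_\nu w=0$ on both sides, and $|\Delta w|\le C(1+|\nabla u|)$ near $0$. In a convex polygon a weak solution of the homogeneous Neumann problem with Laplacian in $L^q$ belongs to $W^{2,q}$, provided $q\ge2$ is close to $2$ \cite[Chapter 4]{Gr85}. We apply this to the product of $w$ with a radial cutoff function, first with $q=2$ and then, by Sobolev's embedding, with some $q>2$. Thus $u\in W^{2,q}\subset C^1$ near $0$.

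Next, $u(0)<1$. Otherwise the boundary conditions give $\nabla u(0)=0$, so that $1-u=o(|x|)$. For the mean value $m(r)$ of $u$ over $K\cap\partial B_r$ we then find
$$
\theta r\,m'(r)=\int_{K\cap B_r}f(u)\,dx-\mu\int_{\partial K\cap B_r}(1-u)\,dS=\frac\theta2f(1)r^2+o(r^2).
$$
Hence $m(r)>1$ for small $r$, which is absurd. Consequently
$$
\partial_eu(0)=\frac{\mu(1-u(0))}{\sin\frac\theta2}>\mu(1-u(0)).
$$
For small $t$ the strict inequality $\partial_\nu u>\mu(1-u)$ therefore holds on the new sides of $K_t$. So $u$ is an upper solution in $K_t$, and $u_{K_t}\le u$ by Lemma \ref{le:comp}.

For $t<\ell$ the set $A$ is connected. By \eqref{lower} both solutions are positive in $A$, so their difference solves there a linear equation with a locally bounded coefficient. It does not vanish identically, because of the strict inequality on the new sides. The strong maximum principle completes the proof. \hfill$\square$

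\subsection{Octagons}
For $0\le t<L$ let $u_{L,t}$ be the solution in
$$
K(L,t):=\{|x_1|<L,\ |x_2|<L,\ |x_1|+|x_2|<2L-t\}.
$$
It has the symmetries of the square, and by Lemma \ref{le:grad} it is nondecreasing in $|x_1|$ and in $|x_2|$. Hence there is a dead core if and only if $u_{L,t}(0)=0$.

\begin{lemma}\label{le:two}
(i) For $a>0$ and $x\in K(L+a,t)$,
$$
u_{L+a,t}(x)\le u_{L,t}\big((|x_1|-a)_+,(|x_2|-a)_+\big).
$$

(ii) For every convex domain $K$ and $0<k<1$,
$$
u_{kK}(x)\le u_K(x/k)+1-k^2 .
$$
\end{lemma}
{\it Proof.} (i) Let $K_+$ be the part of $K(L,t)$ in the first quadrant. Both $u=u_{L,t}$ and $v(x)=u_{L+a,t}(x_1+a,x_2+a)$ solve the equation in $K_+$ and satisfy the Robin condition on $\partial K_+\cap\partial K(L,t)$. On the two axes $\partial_\nu v\le0=\partial_\nu u$. Testing with $(v-u)_+$ gives $v\le u$ in $K_+$. The assertion now follows from the symmetry and the monotonicity of $u_{L+a,t}$.

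(ii) Put $U(x)=u_K(x/k)$ and $w=1-k^2(1-U)\ge U$. Then $\Delta w=f(U)\le f(w)$ and $\partial_\nu w=k\mu(1-U)\ge\mu(1-w)$. Thus $u_{kK}\le w\le U+1-k^2$. \hfill$\square$
\medskip

For $0\le t<\ell$ we define the {\sl critical size}
$$
\gamma(t):=\inf\{L>t:\ u_{L,t}(0)=0\}.
$$
By \eqref{lower} and Lemma \ref{le:cube} we have $\ell\le\gamma(t)<\infty$, and by Lemma \ref{le:conv} the infimum is attained. In view of Lemma \ref{le:two} (i),
\begin{equation}\label{dich}
\begin{aligned}
&0\in\inte D(K(L,t))&&\text{if } L>\gamma(t),\\
&D(K(L,t))=\emptyset&&\text{if } t<L<\gamma(t).
\end{aligned}
\end{equation}
By Lemma \ref{le:conv} both conclusions persist under small changes of $t$. Therefore $\gamma$ is continuous. The central result of this section is

\begin{proposition}\label{pr:gamma}
There is a point $t_*\in(0,\ell)$ at which $\gamma$ is differentiable and $\gamma'(t_*)<0$.
\end{proposition}
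{\it Proof.} Put $L_0=\gamma(0)$ and $u_0=u_{L_0,0}$. Fix $b\in(L_0-\ell,L_0)$ and let $Q=[-b,b]^2$. We proceed in two steps.
\medskip

A. {\sl $\gamma(t)<\gamma(0)$ for all small $t>0$.} By Lemma \ref{le:corner}, $u_{L_0,t}<u_0$ on $\partial Q$. By Lemma \ref{le:conv} there is $L<L_0$ such that $Q\subset K(L,t)$ and $u_{L,t}<u_0$ on $\partial Q$. The comparison principle in $Q$ gives $u_{L,t}(0)\le u_0(0)=0$.
\medskip

B. {\sl For some $C,t_1>0$ the function $\gamma(t)+C\log t$ is nondecreasing in $(0,t_1]$.} In the rectangle $(L_0-\ell,L_0)\times(-L_0,L_0)$ we have $u_0>0$, and $q=\partial_1u_0\ge0$ solves $\Delta q=f'(u_0)q$. If $q\equiv0$, the boundary condition forces $u_0\equiv1$ in the rectangle, which is excluded by $f(1)>0$. Thus $q>0$ there.

By the continuity of $\gamma$ and Lemma \ref{le:conv} we can now choose $c,t_1>0$, $a_0\in(0,b)$ and $b'>b$ with the following properties. For $0\le t\le t_1$ the square $Q'=[-b',b']^2$ lies in $K(\gamma(t),t)$, at a distance at least $c$ from the boundary, and $u:=u_{\gamma(t),t}$ satisfies
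$$
\partial_1u\ge c\quad\text{in }[b-a_0,b]\times[-b,b].
$$
Let $0<a\le a_0$ and $K'=K(\gamma(t)+a,t)$. By Lemma \ref{le:two} (i),
$$
u_{K'}(b,x_2)\le u(b-a,x_2)\le u(b,x_2)-ca\qquad\text{for }|x_2|\le b .
$$
By symmetry $u_{K'}\le u-ca$ on all of $\partial Q$. Moreover $|\nabla u_{K'}|$ is bounded in $Q'$, uniformly in $a$ and $t$. Hence for $b/b'\le k<1$ Lemma \ref{le:two} (ii) yields
$$
u_{kK'}\le u_{K'}+C_1(1-k)\le u-ca+C_1(1-k)\quad\text{on }\partial Q,
$$
where $C_1$ does not depend on $a$, $t$, $k$. Put $C=C_1/c$ and take $a=C(1-k)$, which is admissible if $1-k\le a_0/C$. Then $u_{kK'}\le u$ on $\partial Q$, hence in $Q$, and so $u_{kK'}(0)=0$. Since $kK'=K(k(\gamma(t)+a),kt)$, we arrive at
$$
\gamma(kt)\le\gamma(t)+C(1-k)\le\gamma(t)-C\log k .
$$
This holds for all $t\le t_1$ and all $k$ in a fixed interval $(k_0,1)$, which proves B.
\medskip

By A and the continuity of $\gamma$ there are $0<s<t\le t_1$ with $\gamma(t)<\gamma(s)$. By B and Lebesgue's theorem on monotone functions, $\gamma$ is differentiable a.e. in $(s,t)$ and $\int_s^t\gamma'\le\gamma(t)-\gamma(s)<0$. The assertion follows. \hfill$\square$

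\subsection{Wedges}
We use the complex variable $\zeta=x_1+ix_2$. For $0<\theta<\pi$ and $t\in\R$ let
$$
W=\{\zeta\ne0:\ |\arg\zeta|<\theta/2\},\qquad W_t=W\cap\{x_1>t\},
$$
so that $W_t=W$ for $t\le0$. By Lemma \ref{le:cube} all large real numbers belong to $\inte D(W)$. Let $\zeta_0$ be the smallest real number in $D(W)$. We show that cutting the corner moves the free boundary beyond $\zeta_0$. To this end we slide one solution by a variable amount, in the spirit of Caffarelli \cite{Ca87}.

\begin{lemma}\label{le:wedge}
There exist $t>0$ and a real number $p<\zeta_0$ such that $p\in\inte D(W_t)$.
\end{lemma}
{\it Proof.} Write $u_t=u_{W_t}$ and $\delta=\delta_W=x_1\sin\frac\theta2-|x_2|\cos\frac\theta2$. Fix $t\in(0,\ell)$ as in Lemma \ref{le:corner} and put
$$
W'=\ell+W=\{\delta>\ell\sin\tfrac\theta2\}.
$$
This wedge contains $\zeta_0$, it lies in $W_t$ at a positive distance from $\partial W_t$, and $u_t<u_0$ on $\partial W'$.

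Translates of $W$ and of $W_t$ along a side converge to a half-plane. Hence by Lemmas \ref{le:cube} and \ref{le:conv},
\begin{equation}\label{flat}
u_t-\Phi(\ell-\delta)\to0,\qquad u_0-\Phi(\ell-\delta)\to0,
\end{equation}
together with the gradients, as $|\zeta|\to\infty$ with $\delta$ bounded away from zero.

Choose $\beta>0$ with $(1+\beta)\theta<\pi$ and put $c_0=\frac12\zeta_0^{-\beta}$. For complex $c$ near $c_0$ and small $\epsilon>0$ define in $\overline{W'}$
$$
h(\zeta)=c-\zeta^{-\beta},\qquad v(\zeta)=u_t\big(\zeta+\epsilon h(\zeta)\big).
$$
Since $h$ is bounded, $v$ is well defined. Since $\operatorname{Re}h'>0$,
$$
\Delta v=|1+\epsilon h'|^2f(v)\ge f(v)\quad\text{in } W' .
$$
On $\partial W'\setminus\{\ell\}$ the derivative $\partial_1\Phi(\ell-\delta)$ is a negative constant. By \eqref{flat} there are thus $r>0$ and $M>0$ such that $B_r(c_0)\subset W$, $M^{-\beta}<r/2$, and
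$$
\nabla u_t(\zeta')\cdot\xi<0\quad\text{if}\quad \dist(\zeta',\partial W')<r,\ \ |\zeta'|>M-r,\ \ \xi\in B_r(c_0).
$$
Let $|c-c_0|<r/2$. Then $h(\zeta)\in B_r(c_0)$ for $|\zeta|\ge M$. For small $\epsilon$ we therefore have $v\le u_t\le u_0$ on $\partial W'\cap\{|\zeta|\ge M\}$. On the remaining, bounded part of $\partial W'$ we also have $v\le u_0$ for small $\epsilon$, because $u_t<u_0$. The choice of $\epsilon$ is independent of $c$. Finally $h\in W$ implies $\delta(\zeta+\epsilon h)\ge\delta(\zeta)$, and so \eqref{flat} gives $\limsup(v-u_0)\le0$ at infinity.

By the comparison principle $v\le u_0$ in $W'$. At $\zeta_0$ this means
$$
u_t\big(\zeta_0+\epsilon(c-2c_0)\big)=0\quad\text{for } |c-c_0|<r/2 .
$$
The point $p=\zeta_0-\epsilon c_0$ has the required property. \hfill$\square$

\section{Shape of the dead core}
\subsection{Plane}
\begin{theorem}\label{th:plane}
If $\Omega\subset\R^2$ is a bounded convex domain, then $D(\Omega)$ is convex (possibly empty).
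\end{theorem}
{\it Proof.} By \eqref{lower} and Lemma \ref{le:grad} the set $D=D(\Omega)$ is compact and connected. Suppose that it is not convex. Then there are distinct points $a,b$ with $[a,b]\cap D=\{a,b\}$. By Janiszewski's theorem \cite[\S61]{Ku68}, the union of two plane continua with disconnected intersection separates the plane. Hence $\R^2\setminus(D\cup[a,b])$ has a bounded component $G$. It lies in the convex hull of $D$, and $\partial G\subset D\cup[a,b]$.

Take a point of $G$ which is not on the line through $a$ and $b$, and place the origin far away on the other side of this line. We can then find $\rho_1$ such that
$$
\max_{[a,b]}|x|<\rho_1<\rho:=\max_{\overline G}|x| .
$$
Let $G'=G\cap\{|x|>\rho_1\}$, so that $\partial G'\subset D\cup\{|x|=\rho_1\}$. By Lemma \ref{le:grad} (ii) we have $|\nabla\Phi^{-1}(u)|\le1$ where $u>0$, and thus $u(x)\le\Phi(\dist(x,D))$. If $x\in\overline G$ and $|x|=\rho_1$, the outward radial ray from $x$ meets $D$ within the distance $\rho-\rho_1$. Hence $u(x)\le\Phi(\rho-\rho_1)$ at these points.

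Let $\Psi$ be defined like $\Phi$, with $f$ replaced by $f+\rho^{-1}\sqrt{2F}$. Then $\Psi>\Phi$ on $(0,\infty)$ and $\Psi''\le f(\Psi)+\Psi'/\rho$. Choose $\epsilon>0$ so that $\Psi(\rho-\epsilon-\rho_1)\ge\Phi(\rho-\rho_1)$, and put $w=\Psi(\rho-\epsilon-|x|)$. Then
$$
\Delta w=\Psi''-\frac{\Psi'}{|x|}\le f(w)\ \text{ in } G',\qquad u\le w\ \text{ on }\partial G' .
$$
By the comparison principle $u$ vanishes in the nonempty set $G'\cap\{|x|>\rho-\epsilon\}$. This contradicts $G\cap D=\emptyset$. \hfill$\square$

\subsection{Long domains}
From now on $N\ge3$, and we write $x=(x',z)\in\R^2\times\R^{N-2}$. By uniqueness, the solution in a cylinder $K\times\R^{N-2}$ is $u_K(x')$.

\begin{theorem}\label{th:long}
Let $E\subset\R^{N-2}$ be compact and let $U$ be an open neighborhood of $E$. For every sufficiently large $R$ there is a bounded convex domain $\Omega\subset\R^N$, with smooth boundary and positive principal curvatures, such that
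\begin{equation}\label{incl}
\{0\}\times RE\subset\inte D(\Omega),\qquad D(\Omega)\subset\{|x'|<C_0\}\times RU .
\end{equation}
The constant $C_0$ depends only on $f$ and $\mu$. The same inclusions hold for all convex domains sufficiently close to $\Omega$ in the Hausdorff distance.
\end{theorem}
{\it Proof.} We may assume that $\overline U$ is contained in an open ball $B\subset\R^{N-2}$. Let $t_*$ be as in Proposition \ref{pr:gamma}, and put $L_*=\gamma(t_*)$, $m=-\gamma'(t_*)>0$ and $C_0=3L_*$. Choose $g\in C^\infty(\R^{N-2})$ with $g=1$ on $E$ and $g=-1$ outside $U$. Then choose $A>0$ so large that $g-mA|z|^2$ is concave. For $\eta>0$ define
$$
t(z)=t_*+\eta A|z|^2,\qquad L(z)=L_*+\eta\big(g(z)-mA|z|^2\big).
$$
Thus $t$ is convex and $L$ is concave. Since $\gamma$ is differentiable at $t_*$,
$$
L(z)-\gamma(t(z))=\eta\,g(z)+o(\eta)\quad\text{as }\eta\to0,
$$
uniformly in $\overline B$. We fix $\eta$ so small that in $\overline B$ we have $t<\ell$, $t<L<2L_*$ and $|L-\gamma(t)-\eta g|<\eta$. By \eqref{dich} the octagons $K^z:=K(L(z),t(z))$ satisfy
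\begin{equation}\label{sections}
0\in\inte D(K^z)\ \text{ for } z\in E,\qquad D(K^z)=\emptyset\ \text{ for } z\in\overline B\setminus U .
\end{equation}
Let
$$
\Omega_R=\{(x',z):\ z/R\in B,\ x'\in K^{z/R}\}.
$$
This domain is convex, because $L$ and $2L-t$ are concave, and it lies in $\{|x'|<C_0\}$. We claim that it satisfies \eqref{incl} for all large $R$.

Let $R_j\to\infty$ and $z^j\in B$. Along a subsequence $z^j\to z^*\in\overline B$ and
$$
\Omega_{R_j}-(0,R_jz^j)\to K^{z^*}\times H ,
$$
where $H$ is either $\R^{N-2}$ or a half-space. The second case can occur only if $z^*\in\partial B$.

Suppose first that $z^j\in E$ for all $j$. Then $H=\R^{N-2}$, and by \eqref{sections} the origin is an interior point of the dead core of the limit domain. By Lemma \ref{le:conv} (iii), $(0,R_jz^j)\in\inte D(\Omega_{R_j})$ for large $j$. Since the sequences were arbitrary, the first inclusion holds for all large $R$.

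If the second inclusion fails along a sequence $R_j\to\infty$, there are points $(y^j,R_jz^j)\in D(\Omega_{R_j})$ with $z^j\notin U$. Then $z^*\notin U$. The $y^j$ are bounded, so by Lemma \ref{le:conv} (ii) the domain $K^{z^*}\times H$ has a nonempty dead core. On the other hand $v(x)=u_{K^{z^*}}(x')$ is positive by \eqref{sections}. It is a lower solution in $K^{z^*}\times H$, since $\partial_\nu v=0\le\mu(1-v)$ on $K^{z^*}\times\partial H$. As $\delta$ is bounded in this domain, Lemma \ref{le:comp} applies and shows that the solution is positive. This contradiction proves the claim.

Finally fix a large $R$. By Lemma \ref{le:conv} (ii) and (iii), the inclusions \eqref{incl} hold for all convex domains in a Hausdorff neighborhood of $\Omega_R$. Such a neighborhood contains smooth domains with positive principal curvatures. \hfill$\square$

\begin{corollary}\label{cor:top}
Let $N\ge3$.

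(i) For every $k$ there is a bounded, smooth, strictly convex domain in $\R^N$ whose dead core has at least $k$ components with nonempty interior.

(ii) Every compact polyhedron $E\subset\R^{N-2}$ is homeomorphic to a retract of the dead core of such a domain. In particular none of the Betti numbers $b_0,\dots,b_{N-3}$ of the dead core can be bounded in terms of $N$, $f$ and $\mu$.
\end{corollary}
{\it Proof.} For (i) let $E$ consist of $k$ points and $U$ of $k$ disjoint balls around them. For (ii) choose $U$ such that there is a retraction $\pi:U\to E$. By \eqref{incl} the map $(x',z)\mapsto(0,R\pi(z/R))$ is a retraction of $D(\Omega)$ onto $\{0\}\times RE$. Hence the homology groups of $E$ are direct summands of those of $D(\Omega)$. \hfill$\square$

\subsection{Polytopes}
The domains of Theorem \ref{th:long} are elongated, and their cross sections have nearly critical size. Neither feature is needed for the loss of convexity.

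\begin{theorem}\label{th:poly}
Let $N\ge3$. Every Hausdorff neighborhood of a bounded convex domain in $\R^N$ contains an open convex polytope $P$ such that $D(RP)$ is not convex for all sufficiently large $R$.
\end{theorem}
{\it Proof.} Polytopes are dense, so we may start from a polytope $P_0$. We place the origin in the relative interior of one of its faces of dimension $N-2$. In suitable coordinates $P_0\subset W\times\R^{N-2}$, with $W$ as in Section 3.4, and the two sets coincide near the origin. For $\eta>0$ put
$$
P_\eta=P_0\cap\{x_1>\eta x_3\}.
$$
Then $P_\eta\to P_0$ as $\eta\to0$. Moreover, for each fixed $s\in\R$,
\begin{equation}\label{blow}
RP_\eta-\frac s\eta\,e_3\to W_s\times\R^{N-2}\qquad\text{as }\eta\to0,\ \eta R\to\infty .
\end{equation}
Let $t$ and $p$ be as in Lemma \ref{le:wedge}. Let $\xi$ be the affine function with $\xi(t)=p$ and $\xi(0)=\frac12(p+\zeta_0)$. It is decreasing, so for some large $T>0$
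$$
\xi(t)\in\inte D(W_t),\qquad \xi(0)\in W\setminus D(W),\qquad \xi(-T)\in\inte D(W).
$$
The points $X(s)=\xi(s)e_1+(s/\eta)e_3$ lie on a straight line. By \eqref{blow} and Lemma \ref{le:conv} there are $\eta_0,R_0>0$ such that for $\eta<\eta_0$ and $R>R_0/\eta$ the points $X(t)$ and $X(-T)$ belong to $D(RP_\eta)$, whereas $X(0)$ does not. Hence we can take $P=P_\eta$ with $\eta$ small. \hfill$\square$

\begin{remark}
\begin{enumerate}
\item In $\R^3$ a cube from which a thin sliver has been cut along half of one edge is an example for Theorem \ref{th:poly}. After rescaling, the theorem concerns the problem $\Delta u=\lambda f(u)$, $\partial_\nu u=\mu\sqrt\lambda\,(1-u)$ in a fixed polytope, for all large $\lambda$.

\item As $\mu\to\infty$ the solutions in a bounded convex domain converge in $C^1_{loc}$ to the solution with $u=1$ on the boundary. The proof of Lemma \ref{le:grad} is not affected by this further limit. Hence Theorem \ref{th:plane} is also true for the Dirichlet problem.

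\item Theorems \ref{th:long} and \ref{th:poly} hold for arbitrarily large $\mu$, but the domains depend on $\mu$. For the Dirichlet problem the dead core grows with the domain, and Lemma \ref{le:corner} has no counterpart. We do not know whether in that case the dead core is convex for every nondecreasing $f$ if $N\ge3$.
\end{enumerate}
\end{remark}

\end{document}
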